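\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\RR{{\mathcal R}}
\def\kbar{{\bar k}}

\begin{document}

\title[Best approximations on rational surfaces]
{Best approximations on rational surfaces: Picard rank seven, and an obstacle in rank eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKinnon conjectured that the best rational approximations to a
rational point can be found on a rational curve.  We prove this
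unconditionally for every split rational surface with $h^0(-K)\geq 4$.
This class contains all split rational surfaces of Picard rank at most
seven, and surfaces of arbitrarily large rank.  When $h^0(-K)\geq 5$
we need no splitting hypothesis.  We also show that the conjecture for
one explicit split surface of rank eight implies the Erd\H{o}s--Woods
conjecture.
\end{abstract}

\maketitle

\section{Introduction}

A rational point which is very close to a fixed rational point $P$
must have large height.  The approximation constant of $P$, introduced
by McKinnon \cite{M1}, measures how large.  He conjectured that if $P$
lies on a rational curve, then this constant is computed on a rational
curve (see Conjecture~\ref{coba}).

The conjecture was proved in \cite{M1} for split rational surfaces of
Picard rank at most four, for split del Pezzo surfaces of degrees five
and four, and for certain blowups of the Hirzebruch surface $H_n$ at
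fewer than $n$ points.  McKinnon and Roth \cite{MR2} added split cubic
surfaces and non-split quadrics, and Casta\~neda \cite{Cs} proved it
for all split rational surfaces of rank at most five, among others.
There are also unconditional results for some toric varieties
\cite{Hu} and for cubic hypersurfaces containing a rational line
\cite{M2}.  Assuming Vojta's Main Conjecture, McKinnon and Satriano
\cite{MS} treated split toric surfaces, and Lehmann, McKinnon and
Satriano \cite{LMS} treated all split surfaces.

In this paper we prove the conjecture, for every point and every ample
divisor, on all split rational surfaces with $h^0(-K)\geq 4$ and on
all geometrically rational surfaces with $h^0(-K)\geq 5$ (see
Theorem~\ref{main}).  The anticanonical class need not be nef, and we
allow singularities away from $P$.  In particular, the conjecture
holds for split rational surfaces of Picard rank at most seven, for
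arbitrary rational surfaces of geometric rank at most six, and for
every blowup of $H_n$ at $n+2$ or fewer rational points.  Every
rational surface treated in \cite{M1} is a special case.

Our lower bounds come from the Liouville inequality of \cite{MR2}.
This inequality is governed by a face of the effective cone of the
blowup at $P$, and our task is to find a rational curve which attains
it.  We do not compute the cone.  Instead we use an anticanonical
divisor singular at $P$ to restrict the curves which can span a face.
For smooth split surfaces and a single place, the same divisor shows
that $P$ is essentially bounded in the sense of \cite{LMS}, so that
case can also be deduced from their main theorem.  We give a direct
argument, which is needed in the remaining cases.

We do not prove the conjecture for all split rational surfaces, and
the last section explains why.  There we construct a split surface of
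rank eight for which the conjecture implies a case of the Hall--Lang
conjecture, and with it the Erd\H{o}s--Woods conjecture (see
Theorem~\ref{eight}).  We also check, on a singular cubic surface,
that the bound $h^0(-K)\geq 5$ cannot be lowered in the non-split
case.

\section{Curves}

Fix a number field $k$ and a finite nonempty set $S$ of places of $k$.
Heights are absolute and logarithmic.  The absolute value $|\cdot|_v$
extends one of the usual absolute values of $\Q$, and $\dist_v$ is the
corresponding distance in a projective embedding.  For $T\subset S$ we
put $\sigma(T)=\sum_{v\in T}[k_v:\Q_v]/[k:\Q]$.

\begin{dfn}
Let $V$ be a projective variety over $k$, let $A$ be an ample divisor
on $V$, and let $P\in V(k)$.  For $Q\in V(k)-\{P\}$, set
\[\lambda(Q)=-\sigma(S)\log\max_{v\in S}\dist_v(P,Q).\]
The approximation constant of $P$ on a subvariety $Z\subset V$ is
\[\alpha(Z)=\liminf_{Q\in Z(k),\ \lambda(Q)\to\infty}
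\frac{h_A(Q)}{\lambda(Q)},\]
or $\infty$ if $\lambda$ is bounded above on $Z(k)-\{P\}$.  A sequence
$Q_i\in Z(k)$ with $\lambda(Q_i)\to\infty$ is exact on $Z$ if
$h_A(Q_i)=\alpha(Z)\lambda(Q_i)+O(1)$.
\end{dfn}

By a rational curve over $k$ we mean a curve birational to $\P^1_k$.

\begin{conj}[McKinnon]\label{coba}
If $P$ lies on a rational curve over $k$, then $\alpha(V)=\alpha(C)$
for some rational curve $C\subset V$ over $k$.
\end{conj}

When $S$ is a single place, this is the form of the conjecture used in
\cite{MR2,LMS}.  In the original form \cite[Conjecture~2.7]{M1}, $S$
is the set of archimedean places, and the constant must be attained by
a sequence.  We will produce an exact sequence on $C$, so our main
theorem covers both forms.

From now on, $V$ is a normal surface and $P$ is a smooth point.  Let
$X$ be the minimal resolution of $V$, let $\pi\colon Y\to X$ be the
blowup at $P$, with exceptional curve $E$, and let $L$ be the pullback
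of $A$ to $Y$.  We identify a curve $C\neq E$ on $Y$ which meets $E$
with its image in $V$.  Thus $L.C>0$, and $E.C$ is the multiplicity of
the image at $P$.

The function $-\log\dist_v(P,\cdot)$ is a local height for $E$ at $v$,
so $h_E\geq\lambda-O(1)$.  The height attached to an effective divisor
is bounded below off its support.  This gives the Liouville inequality
of \cite{MR2}:

\begin{lem}\label{liouville}
If $\mu\geq 0$ and $L-\mu E$ is $\Q$-linearly equivalent to an
effective $\Q$-divisor $D$ over $k$, then $h_A\geq\mu\lambda-O(1)$ off
the support of $D$.
\end{lem}

\begin{dfn}
A rational curve $C\neq E$ over $k$ on $Y$ is efficient if the
pullback of $E$ to its normalization is $mq$, where $m\geq 1$ and $q$
is either a rational point, or a closed point of degree two in whose
residue field every place of $S$ splits.
\end{dfn}

\begin{lem}\label{curves}
Let $C\neq E$ be an integral curve over $k$ on $Y$ which meets $E$.
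\begin{enumerate}
\item If $\alpha(C)<\infty$, then $C$ is a rational curve over $k$,
and $\alpha(C)\geq (L.C)/(E.C)$.
\item If $C$ is efficient, then $\alpha(C)=(L.C)/(E.C)$, and there is
an exact sequence on $C$.
\item If $\alpha(C)<\infty$ and $E.C\leq 2$, then there is an exact
sequence on $C$.
\end{enumerate}
\end{lem}

\noindent
{\it Proof:} \/ If $\alpha(C)<\infty$, then $C(k)$ is infinite, so $C$
is geometrically integral.  On a curve of positive genus, Siegel's
approximation theorem \cite[Chapter~7]{Se} gives $\lambda=o(h_A)$.
Hence $C$ is rational.  On its normalization we have
$(E.C)h_A=(L.C)h_E+O(1)$, and (1) follows.

For (2), the curve $U=\P^1-q$ is either the additive group or an
anisotropic torus.  In both cases $U({\mathbb A}_k)/U(k)$ is compact,
and $q$ has a $k_v$-point for each $v\in S$.  For large $\tau$, take
an adelic point of $U$ whose component at each $v\in S$ has distance
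$\asymp e^{-\tau}$ from $q$, and whose other components are the
identity.  It differs from some $Q\in U(k)$ by an element of a fixed
compact set.  Then $h_E(Q)$ and $\lambda(Q)$ are both equal to
$m\sigma(S)\tau+O(1)$, which proves (2).

In (3), the pullback of $E$ has a $k_v$-point for every $v\in S$.  So
either $C$ is efficient, or the pullback consists of two rational
points, which we take to be $x=0$ and $x=\infty$.  In the second case,
a point $x$ with $\lambda=\sigma(S)\tau$ large determines a partition
$S=S_0\sqcup S_\infty$ such that $|x|_v\ll e^{-\tau}$ on $S_0$ and
$|x|_v\gg e^{\tau}$ on $S_\infty$.  Therefore
\[h(x)\geq\max\{\sigma(S_0),\sigma(S_\infty)\}\,\tau-O(1).\]
Choose a partition which minimizes this maximum, with
$\sigma(S_\infty)\geq\sigma(S_0)$.  Every translate of an adelic box
of sufficiently large volume contains an element of $k$.  So for all
large $\tau$ there is an $x\in k$ with $|x|_v\asymp e^\tau$ on
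$S_\infty$, with $|x|_v\leq e^{-\tau}$ on $S_0$, and with
$|x|_v\leq 1$ off $S$.  It has $\lambda=\sigma(S)\tau+O(1)$ and
$h(x)\leq\sigma(S_\infty)\tau+O(1)$, so these points give an exact
sequence.  \qed

\vspace{.1in}

In the last section we will take $k=\Q$ and $S=\{\infty\}$, and use
the formula of McKinnon and Roth \cite[Theorem~2.16]{MR1} for a
rational curve $C$:
\begin{equation}\label{formula}
\alpha(C)=\min_q\frac{L.C}{r_qm_q}.
\end{equation}
Here $q$ runs over the geometric points of the pullback of $E$ to the
normalization, $m_q$ is the multiplicity of $q$, and $r_q$ is $1$, $2$
or $0$ according as $q$ is rational, real but irrational, or not real.
In particular, $\alpha(C)=(L.C)/(E.C)$ only if $C$ is efficient.

\section{Rational Surfaces}

A smooth geometrically rational surface $X$ is split if the Galois
group acts trivially on $\Pic(X_\kbar)$.  We will use the following
facts about a smooth projective rational surface over $\kbar$, with
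canonical class $K$.

\begin{enumerate}
\item[(F1)] If $T$ is a connected reduced curve, then
$h^0(K+T)=p_a(T)$.  This follows from Serre duality.
\item[(F2)] If $T$ is nef with $T^2>0$, and $h^0(\Delta)\geq 2$, then
$T.\Delta>0$.  This is the Hodge index theorem, applied to the moving
part of $\Delta$.
\item[(F3)] Let $\Gamma$ be a connected curve, and $\Delta$ an
effective divisor with $\Delta.R\leq 0$ for all components $R$ of
$\Gamma$.  If $\Delta.R<0$ for one of them, then $\Delta$ contains
$\Gamma$.  Indeed, $\Delta$ contains that component, and whenever it
contains a component it must contain its neighbours.
\item[(F4)] If $-K$ is big, then the effective cone is generated by
finitely many curves, and every nef class of square zero is basepoint
free \cite[Theorem~2.1 and Lemma~2.5]{TVV}.
\end{enumerate}

We also need one arithmetic result.  By a conic bundle we mean a
morphism from a smooth projective surface to $\P^1_k$ whose generic
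fibre is a smooth conic.

\begin{thm}[\cite{CTSS,CT,SS}; see the introduction of \cite{BMS}]
\label{conic}
Let $W\to\P^1_k$ be a conic bundle with $W(k)\neq\emptyset$ and
$K_W^2\geq 3$, so that there are at most five singular geometric
fibres.  Then $W(k)$ is dense in the Brauer--Manin set of $W$.
\end{thm}

Since $\Br(W)/\Br(k)$ is finite, this has the following consequence.
Given $Q_0\in W(k)$, for all but finitely many places $w$ and every
$Q_w\in W(k_w)$, there are points of $W(k)$ arbitrarily close to $Q_0$
at the places of $S$ and to $Q_w$ at $w$.  In particular, $W(k)$ is
Zariski dense.

\begin{thm}\label{main}
Let $V$ be a normal, projective, geometrically rational surface over
$k$, with minimal resolution $X$.  Assume that either
\begin{enumerate}
\item[(a)] $X$ is split and $h^0(-K_X)\geq 4$, or
\item[(b)] $h^0(-K_X)\geq 5$.
\end{enumerate}
Let $P\in V(k)$ be any smooth point, and $A$ any ample divisor on $V$.
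Then there is a rational curve $C$ over $k$, of multiplicity one or
two at $P$, such that $\alpha(V)=\alpha(C)<\infty$.  Moreover, there
is an exact sequence on $C$.
\end{thm}

\noindent
{\it Proof:} \/ Write $K=K_Y$, and set
\[B=-K-E=\pi^*(-K_X)-2E.\]
Note that $B.E=2$.  Passing through $P$ is one linear condition on an
anticanonical divisor, and being singular at $P$ is three.  Hence
$h^0(-K)\geq 3$ and $h^0(B)\geq 1$.  Under (b), we have
$h^0(-K)\geq 4$ and $h^0(B)\geq 2$.

\begin{clm}
The divisor $-K$ is big.
\end{clm}

\noindent
{\it Proof of claim:} \/ Suppose not, and let $M$ be the moving part
of $|{-K}|$.  Then $M^2=0$ and $K.M=0$, since otherwise
$M+\epsilon(-K-M)$ would be big for small $\epsilon>0$.  So $M$ is a
sum of at least two fibres $G$ of a fibration over $\P^1$ with
$K.G=0$.  By (F1), $K+G$ is effective.  Adding the effective class
$-K-2G$ shows that $-G$ is effective, which is absurd.  \qed

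\vspace{.1in}

Let ${\mathcal N}$ be the Galois invariant part of
$\Pic(Y_\kbar)\otimes\R$.  By (F4), the effective classes in
${\mathcal N}$ form a rational polyhedral cone, generated by sums of
Galois orbits of curves.  Let $\mu$ be the largest number such that
$L-\mu E$ lies in this cone.  It is rational, and it is positive
because $L$ is big.  Choose an effective $\Q$-divisor $D$ over $k$
which is $\Q$-linearly equivalent to $L-\mu E$.

The class of $D$ lies on a face of codimension one.  This face is cut
out by a nonzero nef integral class $\gamma\in{\mathcal N}$.  Since
$L.\gamma>0$ and $D.\gamma=0$, we have $E.\gamma>0$.  Let $\RR$ be the
set of integral curves $R$ on $Y_\kbar$ with $\gamma.R=0$.  Then $\RR$
contains all the components of $D$, but not $E$.  Because the face has
codimension one,
\begin{equation}\label{span}
\mbox{every class in ${\mathcal N}$ orthogonal to $\RR$ is a multiple
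of $\gamma$.}
\end{equation}

If $\gamma^2=0$, then by (F4), $\gamma$ is proportional to the fibre
class $G$ of a fibration $\phi\colon Y\to\P^1_k$.  Since $-K$ is big,
$-K.G>0$.  Thus $-K.G=2$ and $\phi$ is a conic bundle.  From
$B.G\geq 0$ we get $E.G\leq 2$.  If $\gamma^2>0$, then $\RR$ is finite
and nonempty, and its intersection matrix is negative definite.

In either case,
\begin{equation}\label{two}
E.R\leq 2\quad\mbox{for all }R\in\RR.
\end{equation}
For $\gamma^2=0$ this holds because $R$ lies in a fibre.  For
$\gamma^2>0$ and $E.R>0$, (F1) gives
\[E.R-1\leq p_a(E+R)=h^0(R-B)\leq h^0(R)=1.\]

\begin{clm}\label{key}
There is an efficient curve $C$ with $E.C\leq 2$ and $L.C\leq\mu\,E.C$.
\end{clm}

Let us first see that this proves the theorem.  By Lemma~\ref{curves},
the curve in the claim has $\alpha(C)\leq\mu$.  By
Lemma~\ref{liouville}, the points off $D$ do no better than $\mu$.  So
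$\alpha(V)$ is the least of the constants of $C$ and of the finitely
many components of $D$.  A component with finite constant is
geometrically integral, so \eqref{two} and Lemma~\ref{curves} give the
theorem.

The construction of $\mu$, $D$ and $\gamma$ applies to the pullback of
any nef and big $\Q$-divisor on $X$.  It is enough to prove
Claim~\ref{key} when that divisor is ample on $X$.  Indeed, let $H$ be
ample on $X$, and let $\mu_j$ and $C_j$ be the number and the curve
attached to $L+\pi^*H/j$.  Then $\mu_j\to\mu$, and
$(L.C_j)/(E.C_j)\leq\mu_j$.  The left side lies in $\frac12\Z$, so it
is at most $\mu$ for large $j$.

We therefore assume that $L.R>0$ for every curve $R\neq E$, and we
look for an efficient curve $C$ with $E.C\leq 2$ and $D.C\leq 0$.
There are three cases.

\vspace{.1in}

\noindent
Case (1): $\gamma^2=0$.

\vspace{.1in}

Since $D.G=0$, it suffices to find an efficient fibre.  If $E.G=1$,
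then any smooth fibre over a rational point will do.  Assume that
$E.G=2$.

Contract Galois orbits of $(-1)$-curves which lie in fibres and miss
$E$, for as long as this is possible.  The curves in such an orbit are
disjoint: two $(-1)$-curves which meet in a fibre form the whole
fibre, and every fibre meets $E$.  We reach a conic bundle $W$ on
which every component $R$ of a reducible fibre satisfies
\[(-K_W-E).R=2+R^2-E.R\leq 0.\]
Since $(-K_W-E).G=0$, all these numbers vanish, so $-K_W-E$ is
numerically a multiple of $G$.  Intersecting with $E$ shows that the
multiple is one.  Hence $K_W^2=(E+G)^2=3$, and Theorem~\ref{conic}
applies to $W$.

Write the double cover $E\to\P^1$ as $y^2=d(t)$.  Choose $Q_0\in E(k)$
over a point $t_0\in k$ with $d(t_0)\neq 0$, so that $d(t_0)$ is a
nonzero square.  Choose $t_1\in k$ such that $d(t_1)$ is not a square
and the fibre of $\phi$ over $t_1$ is smooth.  There are infinitely
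many places $w$ at which $d(t_1)$ is not a square and this fibre has a
$k_w$-point $Q_w$.  Take a point of $W(k)$ close to $Q_0$ at the
places of $S$ and close to $Q_w$ at one such $w$, and let $t$ be its
image in $\P^1$.  The fibre over $t$ is a smooth conic with a rational
point.  The number $d(t)$ is a square in $k_v$ for all $v\in S$, but
it is not a square in $k$.  This fibre is efficient.

\vspace{.1in}

In the other two cases $\gamma^2>0$, and we use the following
observation.  Let $\Gamma$ be a connected component of the union of
the curves in $\RR$, and let $D_\Gamma$ be the part of $D$ supported
on $\Gamma$.  Either $D_\Gamma=0$ or $D_\Gamma^2<0$, so $\Gamma$ has a
component $R_\Gamma$ with $D.R_\Gamma\leq 0$.  Since
$D.R_\Gamma=L.R_\Gamma-\mu E.R_\Gamma$ and $L.R_\Gamma>0$, the curve
$R_\Gamma$ meets $E$.

\vspace{.1in}

\noindent
Case (2): $\gamma^2>0$ and $X$ is split.

\vspace{.1in}

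Each curve in $\RR$ is the only effective divisor in its class, so it
is defined over $k$.  Regard $B$ as an effective divisor; it is
nonzero, since $B.E=2$.  If $R_\Gamma\neq B$ for some $\Gamma$, then
\[p_a(E+R_\Gamma)=h^0(R_\Gamma-B)=0.\]
Thus $R_\Gamma$ is a smooth curve of genus zero which meets $E$
transversally at one point.  That point is rational, so $R_\Gamma$ is
efficient and we are done.

Otherwise there is only one $\Gamma$, and $-K=E+R$, where
$R=R_\Gamma$.  We show that this is impossible.  By \eqref{span},
$\Gamma$ has $\rho(Y)-1$ components, where $\rho$ denotes the Picard
rank.  If $\Gamma\neq R$, choose another component $R'$ which meets
$R$.  Then $-K.R'=E.R'+R.R'>0$, so $R'$ is a $(-1)$-curve disjoint
from $E$.  Contract it.  We still have $-K=E+R$ and $E^2=-1$, and the
image of $\Gamma$ is still connected and negative definite, with
$\rho-1$ components.  Repeating this, we arrive at a rational surface
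of rank two with two negative curves $E$ and $R$.  No Hirzebruch
surface has two negative curves.

\vspace{.1in}

\noindent
Case (3): $\gamma^2>0$ and $h^0(-K_X)\geq 5$.

\vspace{.1in}

By (F2) we have $B.\gamma>0$.  So if $T$ is supported on $\RR$, then
$(K+E+T).\gamma<0$, and $K+E+T$ is not effective.  By (F1), for each
$\Gamma$ the curve $E+\Gamma$ has arithmetic genus zero.  Its
components are therefore smooth and rational, and $E.\Gamma=1$.  Let
$\Sigma\subset E(\kbar)$ be the set of the points $E\cap\Gamma$.  If
one of them is rational, then the corresponding $R_\Gamma$ is defined
over $k$ and is efficient.  We may thus assume that $\Sigma$ contains
no rational point.

Contract Galois orbits of $(-1)$-curves orthogonal to $\gamma$ until
none is left.  The curves in each orbit are disjoint, by negative
definiteness.  Let $f\colon Y\to W$ be the resulting morphism.  The
class $\gamma$ descends to $W$.  We now write $\gamma$, $K$, $E$, $B$
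and $\RR$ for the corresponding objects on $W$.  Property \eqref{span}
persists, as do the inequalities $h^0(-K)\geq 4$, $h^0(B)\geq 2$ and
$B.\gamma>0$.

The genus argument above applies at every stage.  So $E$ remains
smooth, and each connected component of $\RR$ meets it transversally
at a single point, which lies in $\Sigma$.  An orbit which meets $E$
does so in at least two points, and contracting it raises $E^2$ by at
least two.  Therefore $e=E^2$ is either $-1$ or positive.

It now suffices to find a rational curve $C$ over $k$ on $W$ such that
\begin{itemize}
\item the class of $C$ is proportional to $\gamma$, and $E.C\leq 2$;
\item $C$ meets $E$ only at one rational point $q$, and is smooth there.
\end{itemize}
Indeed, $q\notin\Sigma$, so the strict transform $\tilde C$ on $Y$ is
efficient, and $f^*C-\tilde C$ is effective and disjoint from the
exceptional curve of $\pi$.  Hence $D.\tilde C\leq D.f^*C=0$.

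Suppose first that $\RR$ is empty.  By \eqref{span}, $W$ is a del
Pezzo surface of Picard rank one over $k$, and $E$ is proportional to
$-K$.  Then $eK^2=(e+2)^2$, so $(e,K^2)$ is $(1,9)$, $(4,9)$ or
$(2,8)$.  Since $W$ has a rational point, in the first two cases it is
$\P^2$, and $E$ is a line or a conic.  We take for $C$ another line,
or a tangent line at a rational point, respectively.  In the third
case $W$ is a smooth quadric and $E$ is a plane section.  We take for
$C$ the section by a general $k$-plane containing the tangent line to
$E$ at a rational point.

Now suppose that $\RR$ is not empty.  Every $R\in\RR$ has $R^2\leq-2$
and $K.R\geq 0$.  Let $N_1,\ldots,N_s$ be the curves of $\RR$ which
meet $E$, one in each connected component.  None of them is defined
over $k$, so $s\geq 2$.  We have $B.R\leq 0$ for all $R\in\RR$, and
$B.N_i<0$.  By (F3),
\begin{equation}\label{fixed}
\mbox{every curve of $\RR$ is a fixed component of $|B|$.}
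\end{equation}
Thus $B-\sum N_i$ moves, and its degree on $E$ is $2-s\leq 0$.  By
(F2), this rules out $e>0$.  So $e=-1$.

Let $\Theta$ be the $\Q$-divisor supported on $\RR$ such that
$E+\Theta$ is orthogonal to $\RR$.  It is effective, by negative
definiteness, and $E+\Theta$ is a positive multiple of $\gamma$, by
\eqref{span}.  If no $N_i$ were a $(-2)$-curve, we would have
$K.R\geq E.R$ for all $R\in\RR$, as well as $K.E=E.E$.  This would
give $K.\gamma\geq E.\gamma>0$, contrary to $B.\gamma>0$.  So we may
assume that $N_1$ and $N_2$ are conjugate $(-2)$-curves.

The divisor $F=N_1+2E+N_2$ is nef, with $F^2=F.E=0$ and $B.F=2$.  By
\eqref{fixed},
\begin{equation}\label{sum}
\sum_{R\in\RR}F.R\leq 2.
\end{equation}
Since $F.N_i=2$ for $i>2$, we have $s\leq 3$.  If $s=3$, then the
three $N_i$ are conjugate, and $T=F+N_3$ is nef with $T^2=2$.  The
class $B-\sum N_i$ has degree $-1$ on $E$, so $B-\sum N_i-E$ still
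moves.  But its intersection with $T$ is zero, contradicting (F2).

Hence $s=2$.  The curves of $\RR$ form two conjugate connected curves
$\Gamma_1$ and $\Gamma_2$, and $F$ is a fibre of a conic bundle
$W\to\P^1_k$.  Since $F.\gamma=2E.\gamma>0$ and $F.E=0$, we have
$F.\Theta>0$.  By \eqref{sum}, there are conjugate sections
$Z_1\subset\Gamma_1$ and $Z_2\subset\Gamma_2$.

We claim that $K.R=0$ for all $R\in\RR$.  If not, then by (F3) and
conjugation, every anticanonical divisor contains $\Gamma_1$ and
$\Gamma_2$.  So $\Delta=-K-Z_1-Z_2$ has $h^0(\Delta)\geq 4$.  However,
$\Delta.F=0$ and $\Delta.Z_1=2$.  The members of $|\Delta|$ are thus
vertical, and its moving part consists of at most two fibres.  This
gives $h^0(\Delta)\leq 3$, a contradiction.

By \eqref{span}, $-K$ is now a positive multiple of $\gamma$.  So $W$
is a weak del Pezzo surface of degree $h^0(-K)-1\geq 3$.  Its
anticanonical map is a birational morphism which contracts $\Gamma_1$
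and $\Gamma_2$ to two points and is an embedding elsewhere
\cite[Section~8.3]{Do}.  The lines on the image come from
$(-1)$-curves, so the image is not a cone, and its general tangent
plane contains neither of the two points.  By Theorem~\ref{conic},
$W(k)$ is Zariski dense.  As in the classical construction for cubic
surfaces, we take a general tangent hyperplane over $k$ at a general
rational point.  This gives a singular divisor $H\in|{-K}|$, defined
over $k$ and disjoint from $\Gamma_1\cup\Gamma_2$.

Since $E$ meets $\Gamma_1$, it is not contained in $H$.  As $H.E=1$,
the two meet transversally at a rational point $q$.  The component $C$
of $H$ through $q$ is defined over $k$ and orthogonal to $\RR$, so it
is proportional to $\gamma$.  From $C.E=H.E$ we get $C=H$.  Thus $C$
is a geometrically integral singular curve of arithmetic genus one,
with a smooth rational point $q$.  It is therefore a rational curve
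over $k$ with the required properties.  This proves Claim~\ref{key},
and the theorem.  \qed

\begin{cor}\label{ranks}
Conjecture~\ref{coba} holds for every rational point and every ample
divisor on each of the following smooth projective surfaces:
\begin{enumerate}
\item split rational surfaces of Picard rank at most seven;
\item geometrically rational surfaces of geometric Picard rank at most six;
\item blowups of $H_n$ at no more than $n+2$ rational points, which
may be infinitely near.
\end{enumerate}
\end{cor}

\noindent
{\it Proof:} \/ Riemann--Roch gives
$h^0(-K_X)\geq K_X^2+1=11-\rho(X_\kbar)$, which proves (1) and (2).
For (3), we have $h^0(-K_{H_n})\geq n+6$, and each blowup lowers
$h^0(-K)$ by at most one.  \qed

\section{Further Remarks}

The natural goal beyond Corollary~\ref{ranks} is the conjecture for
all split rational surfaces, which follows from Vojta's Main
Conjecture by \cite{LMS}.  We show that an unconditional proof, even
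in rank eight, would settle a classical problem.

The Hall--Lang conjecture \cite{La} predicts that the integral points
on an elliptic curve are bounded by a polynomial in its coefficients.
The Erd\H{o}s--Woods conjecture asserts that there is an $\ell$ such
that every positive integer $n$ is determined by the sets of prime
divisors of each of $n,n+1,\ldots,n+\ell$.  It follows from the $abc$
conjecture (see \cite[Section~2]{Wa}).  To our knowledge it is open,
and so is the case of the Hall--Lang conjecture which appears below.

\begin{thm}\label{eight}
Let $k=\Q$ and $S=\{\infty\}$.  There are a smooth split rational
surface $X$ of Picard rank eight, a point $P\in X(\Q)$ and an ample
divisor $A$ for which Conjecture~\ref{coba} implies both of the
following statements.
\begin{enumerate}
\item There are constants $c,\kappa>0$ such that every solution in
integers of
\[y^2=x(x+9d)(x+25d),\qquad d\neq 0,\]
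satisfies $|x|\leq c|d|^\kappa$.
\item The Erd\H{o}s--Woods conjecture is true.
\end{enumerate}
\end{thm}

\noindent
{\it Proof:} \/ Write points of $\P^1$ as triples with sum zero.  Let
$Y_0\subset\P^1\times\P^1\times\P^2$ be the surface of points
$(a,b,p)$ with
\[(p_1^2:p_2^2:p_3^2)=(a_1b_1:a_2b_2:a_3b_3).\]
At every point some $a_ib_i$ is nonzero.  Where $a_3b_3\neq 0$, the
equations are $p_i^2=a_ib_i/(a_3b_3)$ for $i=1,2$, with $p_3=1$.  It
follows that $Y_0$ is smooth apart from six rational nodes, two over
each of the points $a_i=b_i=0$.  Let $Y_1$ be its minimal resolution,
with exceptional curves $R_i^\pm$.

Projection to $a$ is a conic bundle on $Y_1$; let $G$ be the class of
a fibre.  If $a_1a_2a_3\neq 0$, then the fibre is the smooth conic
$\sum p_i^2/a_i=0$.  Over $a_i=0$ it is $R_i^++2N_i+R_i^-$, where
$N_i$ is a $(-1)$-curve on which $p_i=0$.  All these components are
defined over $\Q$, and so is the section $b=p=a$.  Hence $Y_1$ is a
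split rational surface of rank eight.

Let $b^0=(9:16:-25)$.  The curve $b=b^0$ is a smooth rational curve of
self-intersection zero, and has degree four over the $a$-line.  It
meets the fibre $a=b^0$ at the four rational points
$p=(9:\pm16:\pm25)$.  Let $Y$ be the blowup of $Y_1$ at the point
$a=b=p=b^0$, with exceptional curve $N_0$.  Let $E$ and $R_0$ be the
strict transforms of the curves $b=b^0$ and $a=b^0$.  Then $E$ is a
$(-1)$-curve.  Contracting it gives a split surface $X$ of rank eight
and a point $P\in X(\Q)$.

Put $D=G+N_1+N_2+N_3+R_0$, so that $D.E=4+6+3=13$, and put $L=D+13E$.
The vertical curves have the following intersection numbers, where
$i=1,2,3$:
\[\begin{array}{r|rrrrr}
 & R_i^\pm & N_i & N_0 & R_0 & G\\ \hline
E & 0 & 2 & 1 & 3 & 4\\
L & 1 & 25 & 14 & 38 & 52
\end{array}\]
Any other curve $C\neq E$ has $D.C\geq G.C>0$, and so $L.C>13E.C$.
Since $L.E=0$ and $L^2=L.D>0$, the Nakai--Moishezon criterion shows
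that $L$ is the pullback of an ample divisor $A$ on $X$.

We claim that $\alpha(C)>13$ for every curve $C$.  For horizontal
curves and for $N_0$, this follows from Lemma~\ref{curves}.  The
remaining curves which meet $E$ do so transversally.  The points
$N_i\cap E$ are given by
\[p_2^2:p_3^2=16:25,\qquad p_1^2:p_3^2=9:25,\qquad p_1^2:p_2^2=9:-16\]
for $i=1,2,3$ respectively, so each is rational or not real.  By
\eqref{formula}, we get $\alpha(N_i)\geq 25$, $\alpha(R_0)=38$, and
$\alpha(C)\geq 26$ for every smooth fibre $C$.

The point $P$ lies on the rational curve $N_0$, so
Conjecture~\ref{coba} implies that $\alpha(X)>13$.  Thus there is an
$\eta>0$ such that
\[h_A(Q)\geq(13+\eta)\lambda(Q)-O(1)\quad
\mbox{for all }Q\in X(\Q)-\{P\}.\]
Let $Q=(a,b,p)\in Y_0(\Q)$, with $a_1a_2a_3\neq 0$ and $a,b\neq b^0$.
The classes $5G-D$ and $G-N_0$ are represented by effective divisors
supported on the reducible fibres, and $E+N_0$ is the fibre over
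$b=b^0$.  Therefore
\begin{gather*}
h_A(Q)\leq 13h(b)+5h(a)+O(1),\\
\lambda(Q)\geq-\log\dist_\infty(b,b^0)-h(a)-O(1).
\end{gather*}
Combining the last three inequalities, we obtain
\begin{equation}\label{gain}
-(13+\eta)\log\dist_\infty(b,b^0)\leq 13h(b)+(18+\eta)h(a)+O(1).
\end{equation}

Now take a solution of the equation in (1).  We may assume that
$|x|>50|d|$.  Set
\[(b_1,b_2,b_3)=\bigl(9(x+25d),\ 16x,\ -25(x+9d)\bigr).\]
Then $b\neq b^0$, $h(b)\leq\log|x|+O(1)$, and
$\dist_\infty(b,b^0)\ll|d/x|$.  As in a $2$-descent, write
$b_i=d_iu_i^2$ with $d_i$ squarefree.  Since $-b_1b_2b_3$ is a square,
a prime dividing some $d_i$ divides two of the $b_j$, and so divides
$30d$.  Hence $|d_i|\leq 30|d|$.

The conic $\sum d_iw_i^2=0$ has the rational point $u$.  An isotropic
integral ternary quadratic form has a nonzero integral zero bounded by
a constant times its largest coefficient \cite{Ca}.  So the conic has
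a point of height $O(1+\log|d|)$.  Joining this point to eleven points
of bounded height on a coordinate line not containing it gives eleven
distinct rational points $w$ of the conic, all of height
$O(1+\log|d|)$.  Each yields a point of $Y_0$ over $b$, with
$a_i=d_iw_i^2$ and $p_i=d_iu_iw_i$.  At most six of them have
$a_1a_2a_3=0$, and at most four have $a=b^0$.  Applying \eqref{gain}
to a remaining one gives $\eta\log|x|\ll 1+\log|d|$.  This proves (1).

For (2), let $d$ be the squarefree part of $n(n+9)(n+25)$, and apply
(1) with $x=dn$.  We find that the radical of $n(n+9)(n+25)$ is
$\gg n^{1/\kappa}$.  Fix an integer $j>\kappa$, and put $\ell=26j$.  A
prime which divides two of $n,\ldots,n+\ell$ is at most $\ell$.  So,
applying our bound to $n,n+26,\ldots,n+26(j-1)$, we see that the
radical of $n(n+1)\cdots(n+\ell)$ is $\gg n^{j/\kappa}$.

Suppose that $0<n'<n$, and that $n+i$ and $n'+i$ have the same prime
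divisors for $0\leq i\leq\ell$.  Then this radical divides $n-n'$, so
$n$ is bounded.  Each of the finitely many such pairs is excluded once
we enlarge $\ell$ so that some $n+i$ is prime.  \qed

\vspace{.1in}

We finish with hypothesis (b) of Theorem~\ref{main}.  The next example
shows that the number $5$ cannot be replaced by $4$.

\begin{exm}\label{cubic}
Let $k=\Q$ and $S=\{\infty\}$.  Let $V\subset\P^3$ be the surface
\[x^3+2y^3+4z^3-6xyz=w^3,\]
with $A=\O(1)$ and $P=(1:0:0:1)$.  Over $\bar\Q$ it is the toric cubic
$X_1X_2X_3=w^3$, whose class group has rank one.  Its minimal
resolution has Picard rank seven and $h^0(-K)=4$.  We show that
$\alpha(V)\leq 2<\alpha(C)$ for every curve $C$.

Suppose that $\xi_1\xi_2\xi_3=2$.  Put $s=\sum\xi_i$,
$t=\sum_{i<j}\xi_i\xi_j$, and
$\delta=\xi_1^2\xi_2+\xi_2^2\xi_3+\xi_3^2\xi_1$.  Then
\[\delta^2-(st-6)\delta+t^3+2s^3-12st+36=0,\]
which says that $(\delta+12:3t:3s:\delta-6)$ lies on $V$.  The
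irreducible polynomial $T^3+2T^2-9T-2$ has discriminant $62^2$.  A
root of it is therefore an integer of norm $2$ in a real cyclic cubic
field.  Multiplying by units, we obtain for every large $H$ an integer
of norm $2$ whose conjugates satisfy $|\xi_1|\asymp H$,
$|\xi_2|\asymp 1$ and $|\xi_3|\asymp 1/H$.  Then $s$, $t$ and $\delta$
are rational integers, with $|s|\asymp|t|\asymp H$ and
$|\delta|\asymp H^2$.  The resulting point has $h_A\leq 2\log H+O(1)$
and $\lambda=\log H+O(1)$.  Hence $\alpha(V)\leq 2$.

The tangent section $x=w$ is the nodal cubic $C_0$ parametrized by
\[\psi(u)=(1+2u^3:3u:3u^2:1+2u^3).\]
Its branches at $P$ are $u=0$ and $u=\infty$, so $\alpha(C_0)=3$.  Any
other curve $C$ through $P$ has $L.C\geq 2E.C$, as we see by
intersecting with $C_0$.  Suppose that $\alpha(C)\leq 2$.  By
Lemma~\ref{curves} and \eqref{formula}, $C$ is efficient and
$L.C=2E.C$.  In particular, the strict transforms of $C$ and $C_0$ are
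disjoint.

Some even multiple of $C$ is cut out on $V$ by a form $\Phi$ over
$\Q$.  Let $j$ be its degree and $m$ its order of vanishing at $P$, so
that $3j=2m$.  Since $C$ is efficient, the leading term $\Phi_m$ of
$\Phi/w^j$, in the local coordinates $y/w$ and $z/w$, is a constant
times $g^{m/2}$ for some binary quadratic form $g$ over $\Q$.  By
disjointness, $g(1,0)g(0,1)\neq 0$, and the polynomial $\Phi(\psi(u))$
has no nonzero root.  It is thus a constant times $u^m$.  Computing
the constant at $u=0$ and at $u=\infty$ gives
\[3^m\Phi_m(1,0)=2^j(3/2)^m\Phi_m(0,1).\]
So $(g(0,1)/g(1,0))^{m/2}=2^{m/3}$.  The rational number
$g(0,1)/g(1,0)$ then has $2$-adic valuation $2/3$, which is
impossible.
\end{exm}

The surface in Example~\ref{cubic} is singular, and the pullback of
$A$ to its resolution is not ample.  We do not know whether
Conjecture~\ref{coba} holds for all smooth non-split cubic surfaces.
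Our proof does cover one further case of this question.

\begin{rem}
Let $X$ be any smooth cubic surface, and let $P\in X(k)$ lie on none
of its lines.  Suppose that the tangent section at $P$ is efficient.
Then the conclusion of Theorem~\ref{main} holds for every ample $A$.
Indeed, $Y$ is a del Pezzo surface, and $B$ is the strict transform of
the tangent section, which is a $(-1)$-curve.  Case~(1) is unchanged.
If $\gamma^2>0$ and $B.\gamma=0$, then $B$ is a connected component of
$\RR$, so $D.B\leq 0$ and $B$ satisfies Claim~\ref{key}.  If
$\gamma^2>0$ and $B.\gamma>0$, then the argument of Case~(3) applies,
and $\RR$ is empty on $W$ because $W$ is a del Pezzo surface.
\end{rem}

\end{document}
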